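# A short proof of orbital stability for finite Schrödinger–Poisson crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech and Kopylova proved that the periodic ground states of a finite Schrödinger–Poisson–Newton crystal are orbitally stable under their Jellium and Wiener conditions. We give a short, self-contained proof, including global existence and the conservation laws. The energy bounds the Fourier coefficients of the ion distribution directly, and finitely many of these coefficients control the ion displacements. Neither the energy Hessian nor approximate solutions are needed.

## 1. The theorem

Fix $N\in\mathbb N$ and $e,Z,M>0$. Put
$$\mathbb T=\mathbb R^3/N\mathbb Z^3,\qquad \Gamma=\mathbb Z^3/N\mathbb Z^3,\qquad \Lambda=\tfrac{2\pi}{N}\mathbb Z^3,\qquad \Lambda'=\Lambda\setminus2\pi\mathbb Z^3 .$$
Write $(f,g)=\operatorname{Re}\int_{\mathbb T}f\bar g$ for the real inner product of $L^2(\mathbb T)$ and for its extension to $H^{-1}\times H^1$. The $L^2$ norm is $\|\cdot\|$. For $\xi\in\Lambda$, let $\hat f(\xi)=\int_{\mathbb T}e^{i\xi\cdot x}f(x)\,dx$. The operator $G=(-\Delta)^{-1}$ multiplies $\hat f(\xi)$ by $|\xi|^{-2}$ for $\xi\ne0$ and annihilates constants.

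Each ion has a real charge density $\sigma$ with $\int\sigma=eZ$. A state consists of the electron wave function and the displacements and momenta of the ions:
$$X=(\psi,q,p)\in\mathcal B:=H^1(\mathbb T;\mathbb C)\times(\mathbb R^3)^\Gamma\times(\mathbb R^3)^\Gamma,\qquad \|X\|_{\mathcal B}=\|\psi\|_{H^1}+|q|+|p|.$$
Here $|\cdot|$ is the Euclidean norm. Set
$$\sigma_n=\sigma(\cdot-n-q_n),\qquad \rho=\sum_{n\in\Gamma}\sigma_n-e|\psi|^2,\qquad \Phi=G\rho,\qquad f_n=-\int_{\mathbb T}\sigma_n\nabla\Phi .$$
The equations of motion and the energy are
$$\dot\psi=\tfrac i2\Delta\psi+ie\Phi\psi,\qquad \dot q=p/M,\qquad \dot p=f, \tag{1}$$
$$E(X)=\tfrac12\|\nabla\psi\|^2+\tfrac12(\rho,G\rho)+\frac{|p|^2}{2M}.$$
A solution is a continuous $\mathcal B$-valued function satisfying (1) in distributions. On the set of neutral states
$$\mathcal M=\{X:\|\psi\|^2=ZN^3\},$$
we have $\int\rho=0$, so the Poisson equation $-\Delta\Phi=\rho$ holds.

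The Jellium and Wiener conditions are
$$\hat\sigma(\xi)=0\quad\text{for all }\xi\in2\pi\mathbb Z^3\setminus\{0\}, \tag{J}$$
$$\Sigma(\theta):=\sum_{\xi\in\theta+2\pi\mathbb Z^3}|\hat\sigma(\xi)|^2\,\frac{\xi\otimes\xi}{|\xi|^2}\quad\text{is positive definite for all }\theta\in\Lambda'. \tag{W}$$
The manifold of periodic ground states is
$$\mathcal S=\{(a,(r,\dots,r),0):\ a\in\mathbb C,\ |a|=\sqrt Z,\ r\in\mathbb R^3\}.$$
Let $d(X)$ be the distance from $X$ to $\mathcal S$ in $\mathcal B$.

**Theorem.** *Let $\sigma\in H^1(\mathbb T)$ satisfy (J) and (W). Every $X(0)\in\mathcal M$ determines a unique solution $X\in C(\mathbb R;\mathcal B)$ of (1), and this solution stays in $\mathcal M$. There are $C,\delta>0$ such that*
$$X(0)\in\mathcal M,\quad d(X(0))<\delta\qquad\Longrightarrow\qquad \sup_{t\in\mathbb R}d(X(t))\le C\,d(X(0)).$$
*In particular, $\mathcal S$ is orbitally stable.*

In [1] the displacements lie in $\mathbb T$ rather than $\mathbb R^3$. That formulation follows by choosing the lift of $q(0)$ that minimizes $d(X(0))$, since paths lift uniquely and projection does not increase distances. Adding a function of time to $\Phi$ changes only the phase of $\psi$, and so does not affect $d$.

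### Previous work and what is new

Orbital stability for $\sigma\in C^2$ is the main theorem of Komech and Kopylova [1, Theorem 4.7]. Their proof expands $E$ about $\mathcal S$, computes the kernel of the Hessian, and intersects it with the tangent space of $\mathcal M$ and the normal space of $\mathcal S$. It then obtains coercivity from spectral theory and estimates the cubic remainder. The conservation laws come from Galerkin approximation, compactness, weak lower semicontinuity and uniqueness. Their fermionic extension [2] and later survey [3] use the same method. I know of no other proof.

The contribution here is a simpler proof, with two changes.

1. The elementary inequality (4) below eliminates the electrons at the nonlinear level. What remains is linear algebra in finite dimensions, and the only Taylor expansion is that of $e^{it}$.
2. In the interaction picture, (1) is an ordinary differential equation in $\mathcal B$. The energy can then be differentiated along the solution itself, which removes the approximation and compactness argument.

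The proof also needs only $\sigma\in H^1$. Besides Fourier series, it uses Poincaré's inequality, the embeddings $H^1(\mathbb T)\subset L^4$ and $H^2(\mathbb T)\subset L^\infty$, and Picard's theorem for ordinary differential equations in a Banach space. No result of [1–3] is used.

The use of $E$ as a Lyapunov function, and the algebraic role of (W) in Step 3 below, are as in [1]. Describing ground states through Fourier coefficients of the particle distribution is familiar for classical particles; see Sütő [5]. Ozawa [4] proved conservation laws for nonlinear Schrödinger equations without approximate solutions.

Throughout, constants $C$ depend only on $N,e,Z,M,\sigma$ and may change from line to line. We will use the geometric sum
$$\sum_{n\in\Gamma}e^{i\xi\cdot n}=0\qquad(\xi\in\Lambda'). \tag{2}$$

## 2. The energy controls the distance

**Lemma 1.** *Under (W), every $X\in\mathcal M$ satisfies*
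$$d(X)\le C\sqrt{E(X)}+C\,d(X)^2 .$$

*Proof.* Write $q_n=r+u_n$ with $\sum_nu_n=0$. Then
$$d(X)=\min_{|a|=\sqrt Z}\|\psi-a\|_{H^1}+|u|+|p|. \tag{3}$$
Clearly $|p|\le\sqrt{2ME}$. We bound the other two terms.

*Step 1: the electrons.* Let $c$ be the mean of $\psi$, and let $a$ be a complex number of modulus $\sqrt Z$ closest to $c$. Regard both as constant functions. Neutrality gives $\|a\|=\|\psi\|$, so
$$\|c-a\|=\big|\|c\|-\|a\|\big|=\big|\|c\|-\|\psi\|\big|\le\|\psi-c\|.$$
By Poincaré's inequality,
$$\|\psi-a\|_{H^1}\le2\|\psi-c\|_{H^1}\le C\|\nabla\psi\|\le C\sqrt E .$$

*Step 2: one Fourier coefficient.* Put $s_\xi=\sum_ne^{i\xi\cdot(n+q_n)}$. By the definition of $\rho$,
$$\hat\sigma(\xi)s_\xi=\hat\rho(\xi)+e\,\widehat{|\psi|^2}(\xi).$$
Let $\xi\ne0$. Keeping one term in Parseval's formula for $(\rho,G\rho)$ gives
$$|\hat\rho(\xi)|\le|\xi|\sqrt{2N^3E}.$$
Integration by parts and the Cauchy–Schwarz inequality give
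$$|\xi|\,\big|\widehat{|\psi|^2}(\xi)\big|\le\big\|\nabla|\psi|^2\big\|_{L^1}\le2\|\psi\|\,\|\nabla\psi\|\le2\sqrt Z\,\sqrt{2N^3E}.$$
Therefore
$$\boxed{\ |\hat\sigma(\xi)|\,|s_\xi|\le\Big(|\xi|+\frac{2e\sqrt Z}{|\xi|}\Big)\sqrt{2N^3E}.\ } \tag{4}$$

*Step 3: the ions.* Let $K=\{\xi\in\Lambda':\hat\sigma(\xi)\ne0\}$. For $v\in(\mathbb R^3)^\Gamma$, let $\hat v(\xi)=\sum_ne^{i\xi\cdot n}v_n$, which is $2\pi\mathbb Z^3$-periodic in $\xi$. By (2) and $|e^{it}-1-it|\le t^2/2$,
$$\big|e^{-i\xi\cdot r}s_\xi-i\,\xi\cdot\hat u(\xi)\big|\le\tfrac12|\xi|^2|u|^2\qquad(\xi\in\Lambda').$$
Together with (4), this gives
$$|\xi\cdot\hat u(\xi)|\le C_\xi\big(\sqrt E+|u|^2\big)\qquad(\xi\in K). \tag{5}$$

On the space $V=\{v:\sum_nv_n=0\}$, the linear maps $v\mapsto\xi\cdot\hat v(\xi)$, $\xi\in K$, have trivial common kernel. Indeed, if they all vanish at $v$, then for each $\theta\in\Lambda'$,
$$\hat v(\theta)^*\,\Sigma(\theta)\,\hat v(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^3}\frac{|\hat\sigma(\xi)|^2}{|\xi|^2}\,|\xi\cdot\hat v(\xi)|^2=0 .$$
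So $\hat v(\theta)=0$ by (W). Also $\hat v(0)=0$, and discrete Fourier inversion gives $v=0$.

Since $V$ is finite-dimensional, the maps indexed by some finite set $K_0\subset K$ already have trivial common kernel. Thus $\sum_{\xi\in K_0}|\xi\cdot\hat v(\xi)|$ is a norm on $V$, equivalent to $|v|$. Summing (5) over $K_0$ yields
$$|u|\le C\big(\sqrt E+|u|^2\big).$$
Insert the three bounds into (3) and use $|u|\le d(X)$. ∎

## 3. Existence and conservation laws

**Lemma 2.** *Let $\sigma\in H^1$. For every $X(0)\in\mathcal B$, system (1) has a unique solution $X\in C(\mathbb R;\mathcal B)$. Both $\|\psi\|$ and $E$ are constant along it.*

*Proof. Local existence.* The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, with the product rule, give
$$\|gh\|\le C\|g\|_{H^1}\|h\|_{H^1},\qquad \|gh\|_{H^1}\le C\|g\|_{H^2}\|h\|_{H^1}. \tag{6}$$
The map $y\mapsto\sigma(\cdot-y)$ is $C^1$ from $\mathbb R^3$ to $L^2$, with bounded derivative $-\nabla\sigma(\cdot-y)$. Hence the charge densities of two states $X,X'$ satisfy
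$$\|\rho-\rho'\|\le C|q-q'|+C\|\psi+\psi'\|_{H^1}\|\psi-\psi'\|_{H^1}. \tag{7}$$
The operator $G:L^2\to H^2$ is bounded. So, by (6) and (7), the map $F(X)=(ie\Phi\psi,\,p/M,\,f)$ from $\mathcal B$ to $\mathcal B$ is Lipschitz on bounded sets.

Let $U(t)(\psi,q,p)=(e^{it\Delta/2}\psi,q,p)$. This is a strongly continuous group of isometries of $\mathcal B$. Taking Fourier coefficients of $\psi$ shows that $X$ solves (1) exactly when $Y(t)=U(-t)X(t)$ solves
$$\dot Y=U(-t)F(U(t)Y).$$
The right side is continuous in $(t,Y)$. On bounded subsets of $\mathcal B$ it is bounded and Lipschitz in $Y$, uniformly in $t$. Picard's theorem gives a unique maximal $C^1$ solution, which is global unless its norm is unbounded on a finite time interval.

*Conservation.* The first component $w=e^{-it\Delta/2}\psi$ of $Y$ is $C^1$ with values in $H^1$. Since $\|w\|=\|\psi\|$ and $\|\nabla w\|=\|\nabla\psi\|$, we obtain
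$$\frac d{dt}\frac{\|\psi\|^2}{2}=(\psi,ie\Phi\psi)=0,\qquad
\frac d{dt}\Big(\frac{\|\nabla\psi\|^2}2+\frac{|p|^2}{2M}\Big)=e\big(\nabla\psi,i\nabla(\Phi\psi)\big)+\dot q\cdot f. \tag{8}$$

It remains to differentiate $P=\frac12(\rho,G\rho)$. Let a superscript $h$ denote evaluation at time $t+h$, and put $\Psi_h=(\Phi^h+\Phi)/2$. By the symmetry of $G$,
$$\frac{P^h-P}{h}=\Big(\frac{\rho^h-\rho}{h},\Psi_h\Big)
=\sum_n\Big(\frac{\sigma_n^h-\sigma_n}{h},\Psi_h\Big)-e\Big(\frac{\psi^h-\psi}{h},\,\Psi_h(\psi^h+\psi)\Big).$$
As $h\to0$:

- $(\sigma_n^h-\sigma_n)/h\to-\dot q_n\cdot\nabla\sigma_n$ in $L^2$;
- $(\psi^h-\psi)/h\to\dot\psi$ in $H^{-1}$, because the right side of the first equation in (1) is continuous in $H^{-1}$;
- $\Psi_h\to\Phi$ in $H^2$, so $\Psi_h(\psi^h+\psi)\to2\Phi\psi$ in $H^1$ by (6).

Using (1), the identity $(i\Phi\psi,\Phi\psi)=0$, and integration by parts, we find
$$\dot P=-\dot q\cdot f-e(i\Delta\psi,\Phi\psi)=-\dot q\cdot f-e\big(\nabla\psi,i\nabla(\Phi\psi)\big).$$
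With (8), this gives $\dot E=0$.

*Global existence.* All three terms of $E$ are nonnegative, so the conservation laws bound $\|\psi\|_{H^1}$ and $|p|$. Then $|q|$ grows at most linearly, and the solution is global. ∎

## 4. Proof of the theorem

Lemma 2 gives existence, uniqueness and the invariance of $\mathcal M$.

On $\mathcal S$ we have $\rho=0$. Indeed, $\hat\rho(0)=0$ by neutrality, and for $\xi\ne0$,
$$\hat\rho(\xi)=\hat\sigma(\xi)\,e^{i\xi\cdot r}\sum_ne^{i\xi\cdot n}=0$$
by (J) or (2). If $d(X)\le1$, applying (7) to $X$ and a nearest point of $\mathcal S$ therefore gives $\|\rho\|\le Cd(X)$. Also $\|\nabla\psi\|+|p|\le d(X)$. Hence
$$\sqrt{E(X)}\le Cd(X)\qquad\text{if }d(X)\le1. \tag{9}$$

Let $X(0)\in\mathcal M$ and $D(t)=d(X(t))$, with $D(0)\le1$. Lemma 1, conservation of energy and (9) give a constant $A\ge1$, independent of the solution, such that
$$D(t)\le A\,D(0)+A\,D(t)^2\qquad(t\in\mathbb R). \tag{10}$$
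Suppose $D(0)<\delta:=1/(4A^2)$. Then (10) excludes the value $D(t)=1/(2A)$. Since $D$ is continuous and starts below this value, $D(t)<1/(2A)$ for all $t\in\mathbb R$. The last term of (10) is thus at most $D(t)/2$, and
$$D(t)\le2A\,D(0)\qquad(t\in\mathbb R).\qquad∎$$

## 5. A by-product: periodicity of ground states

This section is not needed for the theorem. Komech and Kopylova conjectured that, under (J), condition (W) forces every zero-energy state to be periodic [1, Remarks 1.2(ii) and §B.4]; see also [3]. The coefficients $s_\xi$ show that this is false in general, but true under a stronger condition.

**Proposition.**

(a) *If $\hat\sigma$ has no zero on $\Lambda'$, then in every zero-energy state in $\mathcal M$ the ions occupy a translate of $\Gamma$.*

(b) *For every $N\ge2$ there is a smooth positive $\sigma$ satisfying (J) and (W) that admits a zero-energy state in $\mathcal M$ with all ions on one coordinate circle.*

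*Proof.* (a) The measure $\sum_n\delta_{n+q_n}$ on $\mathbb T$ has Fourier coefficients $s_\xi$. They vanish on $\Lambda'$ by (4), so the measure is $\Gamma$-invariant. The orbit of any one atom then carries the entire mass $N^3$.

(b) Let $I$ be the set of $m\in\mathbb Z^3\setminus N\mathbb Z^3$ with $m_1\ne0$ and $\max_j|m_j|\le2N$. For small $\eta>0$, the function
$$\sigma(x)=eZN^{-3}+\eta\sum_{m\in I}\cos(2\pi m\cdot x/N)$$
is positive. Its Fourier support is $\{0\}\cup\frac{2\pi}NI$, so (J) holds. Each nonzero class modulo $N\mathbb Z^3$ has a representative $m\in\{1,\dots,N\}^3$. This vector and the three obtained by adding $N$ to one coordinate lie in $I$ and span $\mathbb R^3$. Hence (W) holds.

Place the ions at $(j/N^2,0,0)$ for $0\le j<N^3$. For $\xi=2\pi m/N$ with $m\in I$,
$$s_\xi=\sum_{j=0}^{N^3-1}e^{2\pi i\,m_1j/N^3}=0,$$
because $0<|m_1|\le2N<N^3$. Taking $\psi=\sqrt Z$ and $p=0$ gives $\rho=0$ and $E=0$. ∎
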